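\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{condition}[1]{\par\medskip\noindent\textbf{Condition (#1).}\ \itshape}{\par\medskip}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{A Short Proof of Consistency for Random Forest Type Algorithms under Probabilistic Impurity Decrease}
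\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blum, Hiabu, Mammen and Meyer proved that a broad class of randomized greedy regression trees is consistent under a probabilistic sufficient impurity decrease condition. We give a short, self-contained proof of their theorem. Each level of the tree is a least squares fit, so the expected risk contracts from one level to the next, up to an error that one symmetrization controls. The argument also yields an explicit risk bound. It allows sufficient impurity decrease to occur with any positive probability, and it needs neither symmetric errors nor more than a moment of order $q>4$.
\end{abstract}

\section{Introduction}

Random Forests \citep{breiman} average greedily grown regression trees, and many related methods differ from them mainly in the splits that a tree may consider. Extremely Randomized Trees \citep{geurts} draw split points at random, Oblique Trees cut along slanted hyperplanes, and Interaction Forests \citep{hornung} cut along two coordinates at once. \citet{blum} treated these methods in a single consistency theorem. In their framework, each cell is divided into $L$ parts by the empirically best member of a random collection of partitions. Their main assumption is a probabilistic form of the sufficient impurity decrease (SID) condition of \citet{chi}: with probability at least $\delta$, the collection contains a partition that removes a fixed fraction of the variance of the regression function in the cell.

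Their proof separates bias from variance and compares the tree with a hybrid of its sample and population versions. A branching recursion, which requires $\delta\ge1-L^{-1}$, shows that every branch meets many favourable cells. The sampling error is handled by adapting the approximation theory of \citet{chi}. We show that all of these steps can be avoided. Our contributions are the following.
\begin{itemize}
\item We prove the theorem from a one-step inequality for the risk of the estimator itself. No branch is followed, and no empirical impurity decrease or cell mean is compared with its population value. The only empirical process tool is the bound on a finite maximum of Rademacher sums, whose proof we include.
\item The same argument gives a finite-sample bound for every $\delta>0$.
\item We make precise the random tie-breaking in the algorithm, and show that it matters at this level of generality. Ties may be broken arbitrarily under the counting bound used in the original proof, but not under the stated conditions alone.
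\end{itemize}

We now review the closest earlier work. \citet{scornet} proved consistency of Random Forests in additive models, and \citet{chi} introduced SID and the grid used below. \citet{mazumder} obtained sharper rates under SID for CART with bounded errors. Their bound has the same shape as ours, a geometric term plus a sampling error, and rests on a comparison of empirical and population impurity decreases. \citet{klusowski} view a split as a least squares fit and derive a level-by-level recursion for the training error. They, and \citet{cattaneo} for oblique trees, also average such a recursion over random candidate splits. We apply these ideas to the prediction error, through the usual oracle inequality for least squares \citep[see][]{gyorfi}.

Symmetrization goes back to \citet{vc}. Its restriction to the outputs that an algorithm can produce when observations are exchanged with a second sample appears in \citet{foster}, \citet{steinke} and \citet{sachs}. The idea of limiting these outputs by breaking ties in a fixed order is taken from \citet{steinke}, who also point out that other tie-breaking rules can encode the data.

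\subsection{Organisation of the Paper}
Section~\ref{sec:main} contains the framework and the theorem. Section~\ref{sec:ties} discusses tie-breaking, and Section~\ref{sec:outlook} concludes. Appendix~\ref{app:outline} reduces the theorem to two lemmas, and Appendix~\ref{app:proofs} contains all remaining proofs.

\section{Consistency under Probabilistic SID Conditions}\label{sec:main}

The data $D_n=(Z_1,\dots,Z_n)$ consist of i.i.d.\ pairs $Z_i=(X_i,Y_i)$ with
\[
Y_i=m(X_i)+\varepsilon_i,\qquad X_i\in[0,1]^d .
\]
We write $X$ for a copy of $X_1$ that is independent of everything else. The framework and the names of the conditions are those of \citet{blum}. The dimension $d$ may depend on $n$, but the constants in the conditions do not. As is customary, we take the measurability of the algorithm and of suprema over candidates for granted.

\subsection{General Tree Estimator}

For a cell $t\subseteq[0,1]^d$, let $p(t)=\PP(X\in t)$, and let $\mu(t)$ and $V(t)$ be the conditional mean and variance of $m(X)$ given $X\in t$. Let $\#t$ be the number of $X_i$ in $t$ and $\hat\mu(t)$ the average of their responses, with $0/0=0$.

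\begin{definition}[Impurity decrease]
The population and empirical impurity decreases of a partition $P=(t_1,\dots,t_L)$ of $t$ are
\[
\bS(t;P)=\sum_{l=1}^L\frac{p(t_l)}{p(t)}\,[\mu(t_l)-\mu(t)]^2,\qquad
\widehat\bS(t;P)=\sum_{l=1}^L\frac{\#t_l}{\#t}\,[\hat\mu(t_l)-\hat\mu(t)]^2 .
\]
\end{definition}

\begin{definition}[General tree estimator]\label{def:tree}
Fix $L\ge2$. Each node of the complete $L$-ary tree carries a randomization variable. These variables are independent of each other and of the data, and $\bR$ denotes their collection. Place $[0,1]^d$ at the root and set $T_0=\{[0,1]^d\}$. For $j=1,\dots,k$, treat each $t\in T_{j-1}$ as follows.
\begin{enumerate}
\item[(a)] Use the variable at the node of $t$ to draw a nonempty collection $\cD(t)$ of partitions of $t$ into $L$ Borel sets of positive Lebesgue measure.
\item[(b)] Select a maximizer of $\widehat\bS(t;\cdot)$ in $\cD(t)$, breaking ties at random.
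\item[(c)] Place its cells at the daughter nodes and include them in $T_j$.
\end{enumerate}
The estimator $\hat m_j$ equals $\hat\mu(t)$ on each $t\in T_j$.
\end{definition}

\citet{blum} take all randomization to be independent of the data, but do not describe the random tie-breaking further. We formalize it as follows: the draw in (a) also orders $\cD(t)$, and (b) selects the earliest maximizer. Any ordering for which an earliest maximizer exists almost surely is allowed. For a finite collection, a uniformly random ordering gives the uniform choice among the maximizers. For an infinite one, candidates can be sampled repeatedly until a maximizer appears. Section~\ref{sec:ties} treats other rules.

\subsection{Probabilistic SID Condition}

Let $\cC$ be a class containing every cell that the algorithm can produce.

\begin{condition}{C1*}
There are $\delta\in(0,1]$ and $\alpha_1\ge1$ such that, for each $t\in\cC$,
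\[
\PP\Big(V(t)\le\alpha_1\sup_{P\in\cD(t)}\bS(t;P)\Big)\ge\delta .
\]
\end{condition}

\subsection{Conditions on the Algorithm}

Fix $\eta>0$, put $g_n=\lceil n^{1+\eta}\rceil$, and divide $[0,1]^d$ into $g_n^d$ boxes of side $1/g_n$. The grid approximation $t^\#$ of a set $t$ is the union of the boxes whose midpoints lie in $t$. Let $\cC_1(t)$ contain all cells of all partitions that can occur in $\cD(t)$. The symbol $\triangle$ denotes symmetric difference, and $B\ge1$ and $\beta,C>0$ are constants.

\begin{condition}{Tree-1}
For each $t\in\cC$, there are at most $Bn^\beta$ different sets $s^\#$ with $s\in\cC_1(t)$.
\end{condition}

\begin{condition}{Tree-2}
There is a class $\cH$ of at most $Bn^\beta$ sets, each a union of at most $Cg_n^{d-1}$ boxes, such that for all $t\in\cC$ and $s\in\cC_1(t)$ some $H\in\cH$ contains $(s\triangle s^\#)\setminus(t\triangle t^\#)$.
\end{condition}

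\subsection{Consistency}

The remaining conditions concern the distribution of the data.

\begin{condition}{C2}
$X_1$ has a Lebesgue density that is bounded away from zero and bounded above by a constant $\bar f$.
\end{condition}

\begin{condition}{C3}
The errors are independent of the covariates, have mean zero, and satisfy $\E|\varepsilon_1|^q<\infty$ for some $q>4$.
\end{condition}

\begin{condition}{C4}
There is a constant $M_0$ with $|m|\le M_0$.
\end{condition}

\begin{theorem}[Consistency for general tree estimators]\label{thm:main}
Assume (C1*), (C2), (C3), (C4), (Tree-1) and (Tree-2). There is a constant $A$, depending only on the constants in these conditions, such that for all $n\ge2$ and $k\ge1$,
\begin{equation}\label{eq:main}
\E\big[(\hat m_k(X)-m(X))^2\big]\le M_0^2\Big(1-\frac{\delta}{\alpha_1}\Big)^{k}+A\,n^{2/q}\sqrt{\frac{kL^k\log n}{n}} .
\end{equation}
In particular, if $0<c<(1-4/q)/\log L$, then the left side tends to zero for every sequence $k=k_n\to\infty$ with $k_n<c\log n$.
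\end{theorem}

\begin{remark}
The last assertion contains the main theorem of \citet{blum}. That theorem also assumes $\delta\ge1-L^{-1}$, symmetric errors, a sufficiently large $q$, and polynomial growth of $d$. By Jensen's inequality, \eqref{eq:main} also holds for averages of such trees. A suitable $k$ of order $\log n$ gives a polynomial rate.
\end{remark}

\begin{example}[Few random candidates]
\citet{blum} verify (Tree-1) and (Tree-2) for CART, Extremely Randomized Trees, Interaction Forests and oblique cuts in two coordinates, when $d$ grows polynomially. If a single random candidate gives sufficient impurity decrease with probability bounded away from zero, then Theorem~\ref{thm:main} applies to any number of candidates, including one. Likewise, their Random Split Random Forests need no lower bound on the width parameter.
\end{example}

\section{Consistency for Other Tie-Breaking Rules}\label{sec:ties}

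In this section, a tie-breaking rule may depend in any way on the data and on the draws made so far. The proof of \citet{blum} uses (Tree-1) through the following count over whole branches.

\begin{condition}{Tree-1$'$}
For each $j\ge1$, the cells that can occur at depth $j$ have at most $(Bn^\beta)^j$ different grid approximations.
\end{condition}

This condition holds if every daughter of a cell $t$ has the form $t\cap s$, where $s$ belongs to a fixed family with at most $Bn^\beta$ grid approximations, because $(t\cap s)^\#=t^\#\cap s^\#$. All of their examples are of this kind.

\begin{corollary}\label{cor:ties}
If (Tree-1) is replaced by (Tree-1$'$), then Theorem~\ref{thm:main} holds for every tie-breaking rule.
\end{corollary}

In general, (Tree-1) does not imply (Tree-1$'$), since cells with the same grid approximation can have unrelated daughters. Under (Tree-1) alone, some restriction on the tie-breaking is necessary.

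\begin{proposition}\label{prop:counter}
There are a model and candidate collections that satisfy all conditions of Theorem~\ref{thm:main}, with $\delta=1$ and symmetric bounded errors, and a data-dependent tie-breaking rule for which $\hat m_{k_n}$ is inconsistent whenever $k_n\ge2$.
\end{proposition}

\section{Conclusion and Outlook}\label{sec:outlook}

Consistency under probabilistic SID follows from a contraction of the expected risk and a count of the trees that the algorithm can grow. Since the contraction is needed only on average, unfavourable branches require no attention. We have not optimized the sampling error in \eqref{eq:main}. It would be interesting to know whether the sharper rates of \citet{mazumder} extend to this generality.

\appendix

\section{Preparation and Proof of Theorem~\ref{thm:main}}\label{app:outline}

Write $\|\cdot\|$ for the $L^2$ norm under the law of $X$. Put $\hat m_0=0$ and $r_j=\E\|\hat m_j-m\|^2$. For a bounded function $h$, define
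\[
\ell_h(x,y)=h(x)^2-2yh(x),\qquad
\widehat Q(h)=\frac1n\sum_{i=1}^n\ell_h(Z_i),\qquad
Q(h)=\|h-m\|^2-\|m\|^2 .
\]
Then $Q(h)=\E\,\ell_h(Z_1)$ for fixed $h$. Minimizing $\widehat Q$ is the same as minimizing the residual sum of squares.

A \emph{candidate tree of depth $j$} is a partition obtained from $T_{j-1}$ by dividing each leaf $t$ according to some member of $\cD(t)$. Let $b=M_0+\max_i|\varepsilon_i|$. Let $\cF_j$ consist of the functions $h$ with $|h|\le b$ that are constant on the cells of some candidate tree of depth $j$, and set
\[
\Gamma_j=\sup_{h\in\cF_j}|\widehat Q(h)-Q(h)| .
\]
The following lemmas hold for $1\le j\le k$ under the conditions of the theorem. The constants $A_1,A_2$ below depend only on the constants in those conditions.

\begin{lemma}[Contraction]\label{lem:contraction}
$r_j\le(1-\delta/\alpha_1)\,r_{j-1}+2\,\E\Gamma_j$.
\end{lemma}

\begin{lemma}[Sampling error]\label{lem:error}
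$\E\Gamma_j\le A_1n^{2/q}\sqrt{kL^j\log(n)/n}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Iterate Lemma~\ref{lem:contraction}, starting from $r_0\le M_0^2$, and insert Lemma~\ref{lem:error}. Since $\sum_{j\le k}L^{j/2}\le4L^{k/2}$, this gives \eqref{eq:main} with $A=8A_1$. If $k<c\log n$, the second term of \eqref{eq:main} is $O(n^{2/q-1/2+(c\log L)/2}\log n)$, and the exponent is negative. The first term vanishes as $k\to\infty$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:contraction}}

Let $P$ be a partition of $t$, and let $h$ range over the functions that are constant on its cells. Decomposing the variance into parts within and between cells gives
\begin{align}
\min_h\sum_{i:X_i\in t}(Y_i-h(X_i))^2&=\sum_{i:X_i\in t}(Y_i-\hat\mu(t))^2-\#t\cdot\widehat\bS(t;P),\label{eq:emp}\\
\min_h\E\big[(m(X)-h(X))^2\,\mathbf 1_{X\in t}\big]&=p(t)\big[V(t)-\bS(t;P)\big].\label{eq:pop}
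\end{align}
The minima are attained at the empirical and population cell means, respectively. Both are bounded by $b$ in absolute value.

The algorithm maximizes $\widehat\bS$ in every leaf, so \eqref{eq:emp} shows that $\hat m_j$ minimizes $\widehat Q$ over $\cF_j$. Hence $Q(\hat m_j)\le Q(h)+2\Gamma_j$ for all $h\in\cF_j$. Taking the infimum over $h$ and using \eqref{eq:pop},
\begin{equation}\label{eq:oracle}
\|\hat m_j-m\|^2\le\sum_{t\in T_{j-1}}p(t)\Big[V(t)-\sup_{P\in\cD(t)}\bS(t;P)\Big]+2\Gamma_j .
\end{equation}

Condition on the data and on the draws that produced $T_{j-1}$. The leaves are then fixed, and their collections $\cD(t)$ are fresh draws. By (C1*) and $\bS\ge0$, the supremum in \eqref{eq:oracle} has conditional expectation at least $\delta V(t)/\alpha_1$. The sum therefore has conditional expectation at most
\[
\Big(1-\frac{\delta}{\alpha_1}\Big)\sum_{t\in T_{j-1}}p(t)V(t)\le\Big(1-\frac{\delta}{\alpha_1}\Big)\|\hat m_{j-1}-m\|^2 ,
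\]
because $\hat m_{j-1}$ is constant on each leaf. Taking expectations proves the lemma. \qed

\subsection{Counting Candidate Trees}

Let $Z_i'=(X_i',Y_i')$, $i\le n$, be an independent copy of the sample, with errors $\varepsilon_i'$. For $\sigma\in\{-1,1\}^n$, let $D^\sigma$ be the sample whose $i$th entry is $Z_i$ if $\sigma_i=1$ and $Z_i'$ otherwise. The \emph{trace} of a set or partition is its restriction to the $2n$ points $X_i,X_i'$.

Fix both samples and $\bR$, and run the algorithm on every $D^\sigma$. Let $\Pi_j$ be the set of traces of all candidate trees of depth $j$ in these $2^n$ runs. Let $K$ be the largest number of the $2n$ points that lie in a single $H\in\cH$, and put
\[
N=\big(Bn^\beta(2n+1)^K\big)^{kL}.
\]

\begin{lemma}\label{lem:count}
For $j\le k$ we have $\#\Pi_j\le N^{L^j}$. Moreover, $\E\log(4N)\le A_2k\log n$.
\end{lemma}

\begin{proof}
The root equals its grid approximation. By (Tree-2) and induction on the depth, for any cell $s$ of a candidate tree of depth at most $k$, the set $s\triangle s^\#$ is covered by at most $k$ members of $\cH$. It thus contains at most $kK$ of the $2n$ points. Consequently,
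\begin{equation}\label{eq:traces}
\text{given $s^\#$, the trace of $s$ has at most $(2n+1)^{kK}$ possible values.}
\end{equation}

Consider a node of depth less than $k$ and a cell $t$ placed there. By \eqref{eq:traces} and (Tree-1), the partitions in $\cD(t)$ have at most $N$ traces. Partitions with equal traces have equal scores $\widehat\bS$ for every $D^\sigma$. A selected partition is therefore the earliest one with its trace. So the runs that place $t$ at this node select at most $N$ different partitions there.

The trace of a candidate tree of depth $j$ is determined by the successive selections that build $T_{j-1}$, followed by the choice of a trace at each leaf of $T_{j-1}$. These are $1+L+\dots+L^{j-1}\le L^j$ choices, each with at most $N$ options. This proves the first claim.

Each $H\in\cH$ has volume at most $C/g_n$. The number $K_H$ of points in $H$ is thus binomial with $2n$ trials and success probability at most $C\bar f n^{-1-\eta}$. It follows that $\E\,n^{\eta K_H}\le(1+C\bar f/n)^{2n}\le e^{2C\bar f}$. By Jensen's inequality,
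\[
n^{\eta\E K}\le\sum_{H\in\cH}\E\,n^{\eta K_H}\le Bn^\beta e^{2C\bar f}.
\]
Hence $\E K$ is bounded uniformly in $n\ge2$, which gives the second claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:error}}

Let $\sigma$ be uniform on $\{-1,1\}^n$ and independent of everything else. For a finite set $\mathcal A\subseteq[-\kappa,\kappa]^n$, we have the standard bound \citep{massart}
\begin{equation}\label{eq:massart}
\E\max_{a\in\mathcal A}\frac1n\sum_{i=1}^n\sigma_ia_i\le\kappa\sqrt{\frac{2\log\#\mathcal A}{n}} .
\end{equation}
Indeed, if $M$ denotes the left side, then Jensen's inequality and $\cosh x\le e^{x^2/2}$ give $e^{\lambda M}\le\#\mathcal A\cdot e^{\lambda^2\kappa^2/(2n)}$ for all $\lambda>0$. Optimizing over $\lambda$ gives \eqref{eq:massart}.

The class $\cF_j$ is determined by $D_n$ and $\bR$. By conditional Jensen, replacing $Q(h)$ in $\Gamma_j$ with $n^{-1}\sum_i\ell_h(Z_i')$ can only increase $\E\Gamma_j$. Exchanging $Z_i$ and $Z_i'$ whenever $\sigma_i=-1$ preserves the joint law of the two samples and $\bR$. Writing $\cF_j^\sigma$ for the class built from $D^\sigma$, we obtain
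\begin{equation}\label{eq:sym}
\E\Gamma_j\le\E\sup_{h\in\cF_j^\sigma}\Big|\frac1n\sum_{i=1}^n\sigma_i\big[\ell_h(Z_i)-\ell_h(Z_i')\big]\Big| .
\end{equation}

Condition on both samples and $\bR$, and let $\bar b=M_0+\max_i\max(|\varepsilon_i|,|\varepsilon_i'|)$. On the $2n$ points, every $h\in\cF_j^\sigma$ is constant on the blocks of some $\pi\in\Pi_j$. Also $\ell_h(x,y)=u(x)-2yv(x)$ with $u=h^2$ and $v=h$. For a given $\pi$, let the values of $u$ and $v$ on its at most $L^j$ blocks range freely over $[-\bar b^2,\bar b^2]$ and $[-\bar b,\bar b]$, respectively. The sum in \eqref{eq:sym} is a linear function on this symmetric box. Its largest absolute value is thus its value at one of the at most $4^{L^j}$ vertices.

Each $\pi$ and each vertex define a vector with entries
\[
a_i=u(X_i)-2Y_iv(X_i)-u(X_i')+2Y_i'v(X_i'),\qquad |a_i|\le6\bar b^2 .
\]
The set $\mathcal A$ of these vectors does not depend on $\sigma$, and $\#\mathcal A\le(4N)^{L^j}$ by Lemma~\ref{lem:count}. The supremum in \eqref{eq:sym} is at most $\max_{a\in\mathcal A}n^{-1}\sum_i\sigma_ia_i$. Hence \eqref{eq:massart} gives
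\[
\E\Gamma_j\le6\,\E\bigg[\bar b^2\sqrt{\frac{2L^j\log(4N)}{n}}\bigg]\le6\,\E[\bar b^2]\sqrt{\frac{2L^jA_2k\log n}{n}} .
\]
The second step uses Jensen's inequality, Lemma~\ref{lem:count}, and the independence of $\bar b$, a function of the errors, from $N$, a function of the covariates. Finally, bounding the maximum of the $q$th powers of the absolute errors by their sum gives $\E[\bar b^2]\le2M_0^2+2(2n\,\E|\varepsilon_1|^q)^{2/q}$. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proofs of Corollary~\ref{cor:ties} and Proposition~\ref{prop:counter}}

\begin{proof}[Proof of Corollary~\ref{cor:ties}]
Condition (Tree-1) and the ordering of the candidates were used only to show $\#\Pi_j\le N^{L^j}$. By (Tree-1$'$) and \eqref{eq:traces}, each of the $L^j$ cells of a candidate tree has at most $(Bn^\beta)^k(2n+1)^{kK}\le N$ possible traces. So the same bound holds.
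\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $d=1$, $L=2$ and $m=0$. Let $X$ be uniform and let the errors be uniform on $\{-1,1\}$. Then (C1*) holds with $\delta=1$, and so do (C2)--(C4). Let $I$ be the leftmost box. To the nonempty unions $F$ of the other boxes, assign distinct numbers $\theta_F\in(0,1/(2g_n))$.

The candidates at the root are the partitions into $[0,\theta_F]$ and $(\theta_F,1]$. The only candidate for $(\theta_F,1]$ separates $F$ from the rest. Every other cell has one candidate, which cuts off half of its part in the leftmost box that it meets in positive measure. The daughters of any cell have at most two grid approximations, so (Tree-1) holds. Condition (Tree-2) holds with $\cH$ the set of single boxes.

Since $n/g_n\to0$, the following events hold together with probability tending to one: $I$ contains no observation, both responses occur, and the first observation with response $-1$ is alone in its box. All candidates at the root are then tied. Choose the one for which $F$ is the union of the boxes containing a response $+1$. At every depth $k\ge2$, one leaf contains $[0,1]\setminus(F\cup I)$ and is disjoint from $F$. This leaf has measure at least $1-(n+1)/g_n$, and the estimator equals $-1$ on it. The lower limit of the risk is therefore at least $1$.
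\end{proof}

\end{document}
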